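# Inferring All Connections of a Network in Which Most Units Are Hidden

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a provably accurate learning algorithm for dense kinetic Ising networks in which only some units are recorded. The couplings among the $N$ units are independent Gaussians of variance $g^2/N$, and the visible units may be any fixed fraction of the network, however small. From correlations of at most four visible units, the algorithm reconstructs the whole coupling matrix in polynomial time, including the connections between hidden units, up to relabelling and sign changes of those units. It needs no initial guess, and its relative mean square error falls as a power of $N$. For every $g$, it is enough to record $N^{3+\epsilon}$ short independent trials. For $g\le0.36$, a single history of length $N^{3+\epsilon}$ is enough. The method rests on an explicit large-$N$ formula for the fourth cumulants of the network at fixed couplings.

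## 1 Introduction

A recording from a neural circuit covers a minority of its cells. How much of the rest of the circuit can be reconstructed from it? Tyrcha and Hertz [1] posed this question for synchronously updated kinetic Ising networks. They obtained an exact learning rule, whose cost is exponential in the number $N_h$ of hidden units, and a factorized mean field approximation to it. With equally many hidden and visible units, their errors on couplings to and from the hidden units were large and decreased slowly with the data length. They expected the mean square errors of the approximation to level off at order $1/N_h$, which is the order of the squared couplings themselves.

Better approximations followed. Dunn and Roudi [2] derived TAP-like rules for weak couplings. Battistin *et al.* [3] used belief propagation for networks without hidden-to-hidden connections, starting their tests from couplings with the correct signs. Bachschmid-Romano and Opper [4] computed by replicas the optimal error in the hidden states when the couplings are known. Other iterative schemes for hidden or missing spins appear in [5–7], and [8, 9] estimate couplings among the recorded units alone. To our knowledge, none of these methods has a recovery guarantee for the hidden couplings. Guarantees based on non-Gaussian statistics exist for other models, such as linear autoregressions with hidden components [10] and input-driven recurrent networks with polynomial activations [11].

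Here we prove that all the couplings can be learned in polynomial time, with mean square error $O(N^{-1-c})$ for some $c>0$, at any fixed ratio of hidden to visible units. We never estimate the hidden states. It is known that the pair correlations of dense random networks are those of an effective linear network [12–14]. A linear description does not single out a basis of hidden units, so we go to fourth order, where each unit leaves a rank-one signature. We separate these signatures by adapting tensor methods of [15, 16], and obtain the couplings by the shift argument of linear realization theory [17].

## 2 The inference problem

### 2.1 Model

The state $x=(s,\sigma)\in\{\pm1\}^N$ consists of $N_v$ visible units $s$ and $N_h$ hidden units $\sigma$. Given $x(u)$, the units at time $u+1$ are independent, with

$$
\Pr[x_i(u+1)\mid x(u)]=\frac{1+x_i(u+1)\tanh h_i(u)}2,\qquad h(u)=Wx(u),\qquad W=\begin{pmatrix}J&K\\L&M\end{pmatrix}.\tag{1}
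$$

The entries of $W$ are independent $\mathcal N(0,g^2/N)$ variables. We take $g$ and $N_h$ as known, and assume that $\alpha=N_v/N$ lies in $[\alpha_0,1-\alpha_0]$ for a fixed $\alpha_0>0$. We put $m=\lceil1/\alpha_0\rceil$.

Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm, $\|\cdot\|_{\rm op}$ is the operator norm, and a star denotes transposition.

### 2.2 Result

**Theorem.** *Fix $g,\alpha_0,\epsilon>0$. There are constants $c,C>0$ and a randomized algorithm running in time $N^C$ with the following property. Suppose the data are one of the following.*

*(a) $N^{3+\epsilon}$ independent trials with the same $W$, each started from a uniformly random state. The visible units are recorded at times $t,\dots,t+m+2$, for any common $t$ with $0\le t\le\lceil\log^2N\rceil$.*

*(b) One visible history of length $N^{3+\epsilon}$, started from any state. In this case assume $g\le0.36$.*

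*Then for large $N$, with probability at least $1-N^{-c}$, the output $\hat W$ satisfies*

$$
\|\hat W-\Pi^*W\Pi\|^2\le N^{1-c}
$$

*for some signed permutation $\Pi$ of the hidden units.*

The probability is over the couplings, the data and the algorithm. Each of $J$, $K$, $L$ and $M$ is thus recovered with mean square error $O(N^{-1-c})$ per entry, against a variance of $g^2/N$. The ambiguity $\Pi$ cannot be removed, since it leaves the visible statistics unchanged [1].

We prove (a) in Sections 3 and 4, and (b) in Section 5.

### 2.3 Notation and standard facts

Positive constants $c,C$ depend only on $g,\alpha_0,\epsilon$ and may change from line to line. The symbol $\tilde O$ hides powers of $\log N$. We write $X\approx Y$ when $\|X-Y\|^2\le N^{1-c}$.

Brackets $\langle\cdot\rangle$ denote the average at fixed $W$ with $x(0)$ uniform, and $\mathbb E$ also averages over $W$. Odd moments vanish by spin-flip symmetry. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability smaller than every power of $1/N$. The quantities we average have polynomially bounded moments, so such failures can be ignored in expectations. We let $P$ be the projector onto the visible coordinates.

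For $z\sim\mathcal N(0,g^2)$, define

$$
a=\mathbb E\tanh'(z),\qquad \rho=ag,\qquad\beta=1-\rho^2,\qquad\gamma=a^{-3}\,\mathbb E\tanh'''(z),\qquad A=aW .
$$

Since $\mathbb E\,z\tanh z=g^2a$, Cauchy–Schwarz gives $\rho^2\le\mathbb E\tanh^2z<1$. Also $\gamma\neq0$, because $g^4\,\mathbb E\tanh'''(z)={\rm Cov}(\tanh'(z),z^2)<0$.

We use two results on random matrices.

- The singular values of a standard Gaussian $p\times p'$ matrix, $p\ge p'$, lie within $\sqrt{p'}+r$ of $\sqrt p$ with probability at least $1-2e^{-r^2/2}$ [18].
- For fixed $k$, $\limsup_N\|A^k\|_{\rm op}\le(k+1)\rho^k$ almost surely [19].

Choose $k$ with $(k+1)\rho^k<1/4$. The function $\|A^k\|_{\rm op}$ is Lipschitz on $\{\|A\|_{\rm op}\le3\}$, so by Gaussian concentration it is at most $1/2$ w.o.p. Hence there is $\rho_1<1$ such that, w.o.p.,

$$
\|A\|_{\rm op}\le3,\qquad\|A^k\|_{\rm op}\le C\rho_1^k\quad\text{for all }k.\tag{2}
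$$

For matrices with equally many columns, let $[X_1,\dots,X_k]$ be the matrix with columns $X_1e_i\otimes\dots\otimes X_ke_i$. Its Gram matrix is the entrywise product of those of the $X_l$. Schur's inequality therefore gives

$$
\|[X_1,\dots,X_k]\|_{\rm op}\le\|X_1\|_{\rm op}\prod_{l>1}\max_i\|X_le_i\|,\tag{3}
$$

and any factor can play the role of $X_1$. We also write

$$
\{X_0,X_1,X_2,X_3\}=\sum_iX_0e_i\otimes X_1e_i\otimes X_2e_i\otimes X_3e_i .
$$

A *flattening* of a tensor is a matrix obtained by dividing its indices into two nonempty groups. By (3), every flattening of $\{X_0,\dots,X_3\}$ has operator norm at most $\prod_l\|X_l\|_{\rm op}$. Its Euclidean norm obeys the same bound with any one factor replaced by $\|X_l\|$.

## 3 Correlations of the network

We consider times up to $t+m+2$ and separate the linear part of the dynamics:

$$
\xi(0)=x(0),\qquad\xi(u)=x(u)-Ax(u-1),\qquad x(u)=\sum_{u'\le u}A^{u-u'}\xi(u').\tag{4}
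$$

Let $\Xi$ be the vector of all the $\xi_i(u)$. By (2), the linear map from $\Xi$ to the history $x$ has bounded operator norm. The task is to find the second and fourth cumulants of $\Xi$.

### 3.1 Overlaps and fields

Take a fixed number of replicas, that is, independent trials with the same $W$. Label their states by $p=(\text{replica},\text{time})$, and let $q_{pp'}=x^p\cdot x^{p'}/N$.

**Lemma 1.** *W.o.p., for all $p\ne p'$ and all $i$,*

$$
q_{pp'}=\tilde O(N^{-1/2}),\qquad\sum_{j\le i}\xi^p_j\xi^{p'}_j=\tilde O(N^{1/2}),\qquad h_i^p=\tilde O(1).
$$

*Proof.* We use the single-site representation behind the large deviation analyses of [20, 21]. For a possible overlap matrix $q'$, define a single-unit law $\nu_{q'}$ as follows. Draw fields $(h^p)_p\sim\mathcal N(0,g^2q')$, take uniform initial spins, and draw the later spins from these fields as in (1).

For any fixed spin configuration with overlaps $q'$, the vectors $(W_i\cdot x^p)_p$ formed from the rows of $W$ are independent with law $\mathcal N(0,g^2q')$. So, restricted to the event $\{q=q'\}$, the joint law of all spins and fields coincides with $\nu_{q'}^{\otimes N}$.

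Under this product law, Bernstein's inequality shows that each sum $\sum_jx_j^px_j^{p'}$ or $\sum_{j\le i}\xi_j^p\xi_j^{p'}$ is within $\sqrt N\log^3N$ of its mean, except with probability $e^{-c\log^6N}$. The same probability bound applies to $|h_i^p|>\log^3N$. There are only $e^{O(\log^5N)}$ possible $q'$. These estimates therefore hold w.o.p. in the true model, with means computed under $\nu_q$.

The $\nu_q$-means of $x^px^{p'}$ and $\xi^p\xi^{p'}$ vanish if either time is $0$. Otherwise they equal $\mathbb E\,\phi(h)\phi(h')$, where $\phi(h)$ is $\tanh h$ or $\tanh h-ah$, respectively, and $h,h'$ are the two preceding fields. Put $\bar q=\max_{p\ne p'}|q_{pp'}|$. As $\phi$ is odd, its Hermite expansion bounds this mean in modulus by $\bar q\,\mathbb E\phi(z)^2$. Thus

$$
\bar q\le\bar q\,\mathbb E\tanh^2z+N^{-1/2}\log^3N .
$$

This bounds $\bar q$, and the bound on the sums of $\xi$ follows. ∎

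Call $\omega=(u,i)$ a *site*, and order the sites by time and then by unit. Let $Z_\omega$ be the part of $\Xi$ belonging to sites before $\omega$. For $u\ge1$, let $\eta=h_i(u-1)$ be the field driving $\omega$. Let $\mathcal F_\omega$ be generated by the spins and driving fields of all earlier sites in all replicas.

We consider smooth functions whose derivatives grow at most polynomially. Such a function $f$ has *order $k$* if $\mathbb Ef^{(j)}(z)=0$ for $0\le j<k$.

**Lemma 2.** *Let $f_r$ have order $k_r$, with $\sum_rk_r=2k$, and let $\eta_r$ be the value of $\eta$ in replica $r$. W.o.p.,*

$$
\mathbb E\Big[\prod_rf_r(\eta_r)\,\Big|\,\mathcal F_\omega\Big]=\Psi\prod_r\mathbb Ef_r^{(k_r)}(z)+\tilde O(N^{-(k+1)/2}).
$$

*Here $\Psi$ is a homogeneous polynomial of degree $k$ in the overlaps between distinct replicas at time $u-1$, with coefficients depending only on $g$ and the $k_r$. The same formula holds if each $\eta_r$ is replaced by $w\cdot x^r(u-1)$, where $w$ is an independent copy of the row $W_i$.*

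*Proof.* We use Gaussian conditioning, as in [22]. The data in $\mathcal F_\omega$ depend on $W_i$ only through the fields $h_i^r(u')$ with $u'\le u-2$, which are part of those data. Conditionally, $W_i$ is a Gaussian vector subject to these linear constraints. Mark time $u-1$ by $+$ and earlier times by $-$. By Lemma 1, $(\eta_r)_r$ is then Gaussian with mean and covariance

$$
q_{+-}q_{--}^{-1}h_i^-=\tilde O(N^{-1/2}),\qquad g^2(q_{++}-q_{+-}q_{--}^{-1}q_{-+})=g^2q_{++}+\tilde O(N^{-1}).
$$

With $w$ in place of $W_i$, they are $0$ and $g^2q_{++}$.

Expand the expectation in a Taylor series about mean $0$ and covariance $g^2I$, where it factorizes. A derivative with respect to a mean puts one derivative on the $f_r$, and a derivative with respect to a covariance puts two. A term survives only if every $f_r$ receives at least $k_r$ derivatives. So no term of degree below $k$ survives. Those of degree $k$ involve only the covariance and give each $f_r$ exactly $k_r$ derivatives. The Taylor remainder, and the cost of replacing the covariance by $g^2q_{++}$, are both $\tilde O(N^{-(k+1)/2})$. ∎

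In particular, for $f$ of order $k$, two replicas give

$$
\mathbb E\|\langle f(\eta)Z_\omega^{\otimes j}\rangle\|^2=\mathbb E\big[f(\eta_1)f(\eta_2)(Z^1_\omega\cdot Z^2_\omega)^j\big]=\tilde O(N^{(j-k)/2}).\tag{5}
$$

### 3.2 Derivation of the fourth cumulant

Given $W$ and the earlier sites, the mean of $\xi_\omega^j$ is $f_j(\eta)$, where

$$
f_j(h)=\sum_{x=\pm1}(x-ah)^j\,\frac{1+x\tanh h}{2}.
$$

The function $f_1=\tanh h-ah$ has order 3, by oddness and the choice of $a$. By parity, $f_3$ has order 1, while $f_2-\mathbb Ef_2(z)$ and $f_4-\mathbb Ef_4(z)$ have order 2. Note that $\mathbb Ef_2(z)=\beta$.

Put $\beta_0=1$ and $\beta_u=\beta$ for $u\ge1$. Let $\Gamma_{2k}$ be the $2k$-th moment tensor of independent centred Gaussians with variance $\beta_u$ at site $(u,i)$.

**Lemma 3.** *For $k\le3$, $\ \mathbb E\|\langle\Xi^{\otimes2k}\rangle-\Gamma_{2k}\|^2=\tilde O(N^{k-1/2})$. For $k=1$ the bound improves to $\tilde O(1)$.*

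*Proof.* Sort the entries into blocks according to their latest site $\omega$ and its multiplicity $j$. Up to the arrangement of indices, a block is $\langle f_j(\eta)Z_\omega^{\otimes(2k-j)}\rangle$. Equation (5) gives the following bounds on mean squared norms.

- For $j=1$, the block is $\tilde O(N^{k-2})$ and the Gaussian block is zero.
- For $j=2$, the block differs from $\beta\langle Z_\omega^{\otimes(2k-2)}\rangle$ by $\tilde O(N^{k-2})$. The latter equals the Gaussian block if $k=1$, and otherwise differs from it by $\tilde O(N^{k-3/2})$, by induction.
- For $j\ge3$, both blocks are $\tilde O(N^{k-3/2})$.

At time $0$, $\xi_\omega$ is a fair sign independent of $Z_\omega$, and the same bounds hold. Now sum over the $\tilde O(N)$ sites. ∎

This is too coarse to determine the fourth cumulant, but it allows a second, finer calculation. Write $Z=Z_\omega$, and define the Wick products

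$$
{:}Z{:}=Z,\qquad{:}Z^2{:}=Z^{\otimes2}-\langle Z^{\otimes2}\rangle,\qquad{:}Z^3{:}=Z^{\otimes3}-3\,{\rm Sym}\big(Z\otimes\langle Z^{\otimes2}\rangle\big).
$$

**Lemma 4.** *Let $v_\omega=\langle\eta Z\rangle$. If $f$ has order $k\in\{1,2,3\}$, then*

$$
\mathbb E\big\|\langle f(\eta)\,{:}Z^k{:}\rangle-\mathbb Ef^{(k)}(z)\,v_\omega^{\otimes k}\big\|^2=\tilde O(N^{-1/2}).
$$

*Proof.* Assign a separate replica to every bracket. The tensor inside the norm is then the average of a bounded sum of terms. Each term is a product of functions of the $\eta_r$, of total order $k$, times a tensor product of $k$ vectors $Z^r$. Its squared norm uses two disjoint groups of replicas. Every term of the squared norm has total order $2k$ and contains $k$ inner products $Z^r\cdot Z^{r'}$ with $r\neq r'$. These inner products are $\mathcal F_\omega$-measurable, and their product is $\tilde O(N^{k/2})$ w.o.p.

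By Lemma 2, at a cost of $\tilde O(N^{-1/2})$, we may therefore replace $W_i$ by an independent row $w$, and $f$ by $\mathbb Ef^{(k)}(z)\,{\rm He}_k/k!$. Here ${\rm He}_k$ is the monic Hermite polynomial for variance $g^2$. With $x=x(u-1)$ and $\mathsf C=\langle Zx^*\rangle$, it remains to bound

$$
\Delta=\frac1{k!}\langle{\rm He}_k(w\cdot x)\,{:}Z^k{:}\rangle-(\mathsf Cw)^{\otimes k}.
$$

Since $\|x\|^2=N$ exactly, ${\rm He}_k(w\cdot x)$ is the contraction of $x^{\otimes k}$ with the Gaussian Wick power ${:}w^k{:}$. Hence

$$
\Delta=D\,{:}w^k{:}+\big(\mathsf C^{\otimes k}\,{:}w^k{:}-(\mathsf Cw)^{\otimes k}\big),\qquad D=\frac1{k!}\langle{:}Z^k{:}\otimes x^{\otimes k}\rangle-{\rm Sym}\,\mathsf C^{\otimes k},
$$

where Sym acts on the $x$ indices.

The tensor $D$ is a sum of products of moments of $(Z,x)$, of total degree $2k$. By Wick's theorem it vanishes for a centred Gaussian vector. The vector $(Z,x)$ is a bounded linear image of $\Xi$, and $\|\langle\Xi^{\otimes2j}\rangle\|^2=\tilde O(N^j)$ w.o.p. by Lemma 1. Replacing the moments by Gaussian ones, one factor at a time, Lemma 3 gives $\mathbb E\|D\|^2=\tilde O(N^{k-1/2})$. The first part of $\Delta$ thus has mean square at most

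$$
k!\,(g^2/N)^k\,\mathbb E\|D\|^2=\tilde O(N^{-1/2}).
$$

The second part is zero for $k=1$, and is $-(g^2/N)\mathsf C\mathsf C^*$ for $k=2$. For $k=3$ it consists of three arrangements of $-(g^2/N)\mathsf C\mathsf C^*\otimes\mathsf Cw$. We have $\|\mathsf C\|^2=\tilde O(N)$ w.o.p., and $\mathbb E\|\mathsf C\|_{\rm op}^2=\tilde O(1)$ by Lemma 3. So this part has mean square $\tilde O(1/N)$. ∎

We now pass to observable quantities. Define

$$
\Sigma_u=\sum_{u'\le u}\beta_{u'}A^{u-u'}A^{*(u-u')},\qquad B_k=P\,\Sigma_tA^{*k},
$$

and let $G_k$ be the joint cumulant tensor of $s(t+k),s(t),s(t),s(t)$.

**Proposition 5.** *With probability at least $1-N^{-c}$, for $1\le k\le m+2$, we have $\langle s(t)s(t+k)^*\rangle\approx B_kP$ and*

$$
G_k\approx\bar G_k:=F_k+\gamma\sum_{j=1}^k\{PA^{k-j},B_j,B_j,B_j\}.\tag{6}
$$

*The tensor $F_k$ is a sum over $0\le u\le t$ of at most 15 terms $\lambda\{PA^kX_0,PX_1,PX_2,PX_3\}$ for each $u$, where*

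$$
X_l=A^{t-u}\quad\text{or}\quad X_l=A^{t-u+1}\Sigma_{u-1}A^*.\tag{7}
$$

*Only the first choice occurs for $u=0$. The coefficients $\lambda$ are bounded, and neither they nor the $X_l$ depend on $k$.*

*Proof.* Put $E_2=\langle\Xi\Xi^*\rangle-\Gamma_2$. By Lemma 3 and Markov's inequality, we may assume $\|E_2\|^2\le N^{1/100}$. With (4), this gives the covariance.

Sort the fourth cumulant of $\Xi$ by latest site. The blocks of multiplicity $j=1,2,3,4$ are

$$
\langle f_1\,{:}Z^3{:}\rangle,\qquad\langle(f_2-\beta)\,{:}Z^2{:}\rangle-2\langle\xi_\omega Z\rangle^{\otimes2},\qquad\langle f_3Z\rangle-3\langle\xi_\omega^2\rangle\langle\xi_\omega Z\rangle,\qquad\langle f_4\rangle-3\langle\xi_\omega^2\rangle^2 .
$$

The quantities $\langle\xi_\omega Z\rangle$ and $\langle\xi_\omega^2\rangle-\beta$ are parts of $E_2$. Next write $\eta=\ell_\omega\cdot\Xi$ using (4). At each time, the $\ell_\omega$ are the rows of a matrix of bounded operator norm, and they are supported on earlier times. Thus $\bar v_\omega=\Gamma_2\ell_\omega$ satisfies

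$$
\sum_\omega\|v_\omega-\bar v_\omega\|^2=\tilde O(\|E_2\|^2).
$$

Apply Lemma 4 to the first three blocks and (5) to the fourth, then sum over sites and use Markov's inequality. Up to a total squared error $N^{0.6}$, the blocks equal $\lambda_j(a\bar v_\omega)^{\otimes(4-j)}$, where the $\lambda_j$ depend only on $g$ and $\lambda_1=\gamma$. At time $0$ only the block $j=4$ is present, with value $-2$.

So each site contributes a sum of tensor products of $e_\omega$ and $a\bar v_\omega$, with at least one factor $e_\omega$. Map these two vectors through (4) and read off the component at time $t'$.

- The vector $e_\omega$ gives $A^{t'-u}e_i$ if $t'\ge u$, and $0$ if $t'<u$.
- The vector $a\bar v_\omega$ gives $A^{t'-u+1}\Sigma_{u-1}A^*e_i$ if $t'\ge u$, and $\Sigma_{t'}A^{*(u-t')}e_i$ if $t'<u$.

The sites with $u\le t$ make up $F_k$. For $u=t+j>t$, the three indices at time $t$ must all carry $a\bar v_\omega$. Only the coefficient $\lambda_1=\gamma$ then occurs, and we obtain the $j$-th term of (6). ∎

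By (2) and (3), all flattenings of $F_k$ and $\bar G_k$ have bounded operator norm.

### 3.3 Inner products

To use (6), we need the inner products of the vectors that appear in it. Consider matrices $A^k\Sigma_uA^{*k'}$ with $k,k',u=O(\log^2N)$, and call $k-k'$ the *degree* of such a matrix. Since $\Sigma_0=I$, powers of $A$ are included.

**Lemma 6.** *W.o.p., for all such $X,Y$ and all $i,j$,*

$$
(X^*PY)_{ij}=\delta_{ij}\,\varphi_i(X,Y)+O(N^{-c}),
$$

*where the numbers $\varphi_i$ are deterministic and have the following properties.*

1. *$\varphi_i(X,Y)=0$ if $X$ and $Y$ have different degrees.*
2. *If $X,Y$ are taken from (7) with the same $u$, then $\varphi_i(A^kX,A^kY)=\alpha\rho^{2k}\psi_i(X,Y)$ for $k\ge1$. Here $\psi_i$ is independent of $k$, and $\psi_i(I,I)=1$.*
3. *The number $\chi^2:=\varphi_i(\Sigma_tA^*,\Sigma_tA^*)$ is independent of $i$, and $\alpha\rho^2\beta^2\le\chi^2\le C$.*

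*Proof.* Each matrix is a sum over $j$ of words $A^{k+j}A^{*(k'+j)}$ with coefficients in $[0,1]$. Discard the words longer than $\ell=\lfloor c_1\log N\rfloor$. By (2), this costs $O(\rho_1^\ell)$ in operator norm.

For two remaining words $X,Y$, an entry of $X^*PY$ is $C^\ell$-Lipschitz on $\{\|A\|_{\rm op}\le3\}$. W.o.p. it is therefore within $C^\ell N^{-1/2}\log N$ of its mean. Off the diagonal the mean is zero, because the law of $A$ is invariant under conjugation by diagonal sign matrices. On the diagonal, permutation invariance makes it $\mathbb E\,{\rm tr}(X^*PYP_i)/{\rm tr}P_i$. Here $P_i$ is $P$ for visible $i$ and $I-P$ for hidden $i$.

For a word with $2l$ letters, Wick's theorem writes $N^{-1}\mathbb E\,{\rm tr}$ as a sum over pairings of the letters [23]. A pairing contributes $\rho^{2l}N^{-e}$ times, for each index loop, the normalized trace of the product of the projectors on it. The integer $e\ge0$ vanishes exactly when the pairing is non-crossing and joins every $A$ to an $A^*$. Let $\tau$ be the sum of the terms with $e=0$.

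Removing the projectors can only increase the sum of the other terms. It then becomes a polynomial in $1/N$ with nonnegative coefficients and no constant term. Comparison with its value at $N=l$ bounds it by $(l/N)\,\mathbb E\|A_{l\times l}\|_{\rm op}^{2l}\le C^l/N$, where $A_{l\times l}$ has entries of variance $\rho^2/l$.

Extend $\tau$ linearly and define $\varphi_i(X,Y)=\tau(X^*PYP_i)/\tau(P_i)$. The discarded words contribute $O(\rho_1^\ell)$ to $\varphi_i$. Indeed, for a fixed word without projectors, $\tau$ is the limit of $N^{-1}\mathbb E\,{\rm tr}$ and so inherits the bound from (2). Taking $c_1$ small makes all errors $O(N^{-c})$.

For the three properties, draw a word as a path, with $A$ a step up and $A^*$ a step down. In a pairing counted by $\tau$, the letters between two partners are balanced. Partners are therefore steps between the same two heights.

Property 1 holds because an unbalanced word has no such pairing.

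For property 2, rotate the word to $A^{*k}PA^k\cdot YP_iX^*$. The paths of the second factor never go below their starting height. So the first $2k$ letters must pair among themselves. They can do so in only one way, which gives the factor $\alpha\rho^{2k}$. What remains is $\psi_i=\tau(YP_iX^*)/\tau(P_i)$.

For property 3, the first and last letters of $A\Sigma_tP\Sigma_tA^*$ must be paired. Hence $\chi^2=\rho^2\tau(\Sigma_tP\Sigma_t)$. Keeping only the constant term of $\Sigma_t$ gives the lower bound, and (2) gives the upper bound. ∎

## 4 Learning algorithm

Let $y_i=B_1e_i/\|B_1e_i\|$. This is the direction in visible space at time $t$ that correlates with unit $i$ at time $t+1$. By Lemma 6 and (2),

$$
\|B_1e_i\|=\chi+O(N^{-c}),\qquad|y_i\cdot y_j|=O(N^{-c})\ \ (i\ne j),\qquad\Big\|\sum_iy_iy_i^*\Big\|_{\rm op}\le C.\tag{8}
$$

The algorithm has three steps. It builds the tensor $\sum y_i^{\otimes4}$ of the hidden units, extracts the $y_i$ from it, and uses them to read off the couplings.

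### 4.1 Isolating the hidden units

Compute the sample covariances and fourth cumulants from the trials. By Hoeffding's inequality, each entry has error $\tilde O(N^{-(3+\epsilon)/2})$ w.o.p. The total squared error is then $\tilde O(N^{1-\epsilon})$.

Project each estimate onto the convex set on which all flattenings have operator norm at most a large constant $\Lambda$. This set contains $\bar G_k$ or $B_kP$, respectively, so the projection does not increase the distance to them. We obtain estimates

$$
\hat G_k\approx\bar G_k,\qquad\hat B_k\approx B_kP
$$

with bounded flattenings. Here and below, convex programs can be solved in polynomial time to an inverse polynomial accuracy that does not affect the bounds.

The difficulty is the term $F_k$, which comes from the whole past and is as large as the terms we want. We remove it by comparing two time lags. Set $S_k=\bar G_k-\gamma\{P,B_k,B_k,B_k\}$. The subtracted tensor involves only the observable matrix $B_kP$, so we have estimates $\hat S_k\approx S_k$. By (6),

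$$
S_1=F_1,\qquad S_2=F_2+\gamma\{PA,B_1,B_1,B_1\}.
$$

Regard these as matrices, with the first two indices labelling rows and the last two labelling columns.

**Proposition 7.** *W.o.p.,*

$$
S_2^*S_2-\rho^2S_1^*S_1\approx\gamma^2\alpha\rho^2\chi^6\sum_{i=1}^Ny_i^{\otimes4}.
$$

*Proof.* As a matrix, $\{U_0,U_1,U_2,U_3\}=[U_0,U_1][U_2,U_3]^*$. Thus $S_k^*S_k$ is a sum of $\tilde O(1)$ bounded multiples of terms

$$
[U_2,U_3]\,\big((U_0^*V_0)\circ(U_1^*V_1)\big)\,[V_2,V_3]^*,
$$

where $\circ$ is the entrywise product. The outer factors have bounded operator norm. By Lemma 6, the off-diagonal part of the middle factor has squared norm $O(N^{-2c})\|U_1^*V_1\|^2=O(N^{1-2c})$. We may drop it, and replace the diagonal by the corresponding products of the $\varphi_i$.

If the two tensors come from sites at different times, then $U_1$ and $V_1$ have different degrees, and the term vanishes by property 1.

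If both come from the same time $u\le t$, then by property 2 the term depends on $k$ only through a factor $\rho^{2k}$. It cancels in $S_2^*S_2-\rho^2S_1^*S_1$.

Only the product of $\gamma\{PA,B_1,B_1,B_1\}$ with itself is left. Its middle factor is $\alpha\rho^2\chi^2I$, and (8) completes the proof. ∎

Put $\hat\chi^2=\|\hat B_1\|^2/N_v$, which is $\chi^2+O(N^{-c})$. Subtracting the visible units, we obtain from the data

$$
Q=\frac{\hat S_2^*\hat S_2-\rho^2\hat S_1^*\hat S_1}{\gamma^2\alpha\rho^2\hat\chi^6}-\hat\chi^{-4}\{\hat B_1,\hat B_1,\hat B_1,\hat B_1\}\ \approx\sum_{i\ \rm hidden}y_i^{\otimes4}.\tag{9}
$$

### 4.2 Separating the hidden units

The sum in (9) may have more terms than the dimension $N_v$, and its error is small only relative to the whole sum. Random contraction and the control of flattening norms come from [15, 16]. We add refinement and selection steps suited to this kind of error.

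**Lemma 8.** *Fix $\Lambda\ge1$ and let $\delta=N^{-c}$ with $0<c<1$. Let $y_1,\dots,y_n$, $n\le N$, be unit vectors in dimension at most $N$, with*

$$
\Big\|\sum_iy_iy_i^*\Big\|_{\rm op}\le\Lambda,\qquad|y_i\cdot y_j|\le\delta^4\ \ (i\neq j),\qquad\Big\|Q-\sum_iy_i^{\otimes4}\Big\|^2\le N\delta^4 .
$$

*Given $Q$ and $n$, a randomized polynomial-time algorithm finds unit vectors $\hat y_1,\dots,\hat y_n$ such that, w.o.p., $\sum_i\|\hat y_i-y_i\|^2=O(N\sqrt\delta)$ after reordering and sign changes.*

*Proof.* By (3), the flattenings of $Q_0=\sum_iy_i^{\otimes4}$ have norm at most $\Lambda$. Replace $Q$ by the nearest symmetric tensor with this property, and put $E=Q-Q_0$. Then

$$
\sum_i\|E(y_i,y_i,\cdot,\cdot)\|^2\le\Lambda\|E\|^2\le\Lambda N\delta^4.
$$

Call $i$ *good* if its term in this sum is at most $\delta^2$. All but $\Lambda N\delta^2$ indices are good, and for these

$$
\|Q(y_i,y_i,\cdot,\cdot)-y_iy_i^*\|_{\rm op}\le\delta+\Lambda\delta^8\le2\delta.\tag{10}
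$$

*Starting vectors.* Draw a standard Gaussian matrix $R$, and take a top eigenvector of $Q(R)=\sum_{jk}R_{jk}Q(e_j,e_k,\cdot,\cdot)$.

A Gaussian series with symmetric $d\times d$ coefficients $Q_l$ has expected operator norm at most $(2\|\sum_lQ_l^2\|_{\rm op}\log2d)^{1/2}$ [24]. Here $\sum_lQ_l^2$ is the Gram matrix of a flattening, so the bound is at most $2\Lambda\sqrt{\log N}$.

For a good $i$, write $R=\zeta y_iy_i^*+R'$, where $\zeta$ is standard normal and independent of $R'$. By Jensen's and Markov's inequalities, $\|Q(R')\|_{\rm op}\le4\Lambda\sqrt{\log N}$ with probability at least $1/2$. Put $b=400\Lambda^2$. With probability at least $N^{-b^2}$, this bound and $\zeta\ge b\sqrt{\log N}$ both hold. Then

$$
\|Q(R)/\zeta-y_iy_i^*\|_{\rm op}\le2\delta+1/(100\Lambda).
$$

The top eigenvector is within three times this distance of $\pm y_i$, hence within $1/(24\Lambda)$. Repeating $N^{b^2+1}$ times gives such a starting vector for every good $i$, w.o.p.

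*Refinement.* To each starting vector, apply $\lceil\log_2N\rceil$ times the map

$$
v\mapsto Q(v,v,v,\cdot)/\|Q(v,v,v,\cdot)\|,
$$

discarding the run if a denominator vanishes. Let $v=y_i+d$, with $i$ good and $\|d\|\le1/(24\Lambda)$. Expanding in $d$, and using (10) and $y_i\cdot d=-\|d\|^2/2$, we get

$$
\|Q(v,v,v,\cdot)-y_i\|\le6\Lambda\|d\|^2+4\delta .
$$

Normalization at most doubles the error, so the new error is at most $\|d\|/2+8\delta$. For each good $i$ we thus obtain an output $v_i$ within $17\delta$ of $y_i$, up to sign.

We also need a bound on the matrix $\mathsf V$ whose columns are the iterates of these runs, one run for each good $i$. Write $v^{\otimes3}=y_i\otimes v\otimes v+d\otimes v\otimes v$. By (3),

$$
\|[\mathsf V,\mathsf V,\mathsf V]\|_{\rm op}\le\sqrt\Lambda+\|\mathsf V\|_{\rm op}/(24\Lambda).
$$

The denominators are at least $1/2$, so after one step the norm of $\mathsf V$ is at most $2\Lambda^{3/2}+\|\mathsf V\|_{\rm op}/12$. Initially it is at most $\sqrt N$. At the end, therefore,

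$$
\Big\|\sum_{i\ \rm good}v_iv_i^*\Big\|_{\rm op}\le9\Lambda^3.\tag{11}
$$

*Selection.* Put $\theta=\sqrt\delta$. Go through all outputs in any order, and keep $v$ if

$$
Q(v,v,v,v)\ge1-\theta\qquad\text{and}\qquad\sum_{v'\ \text{already kept}}(v\cdot v')^4\le\tfrac14 .
$$

Call a kept vector *spurious* if $E(v,v,v,v)>\theta$. If there are $k$ of them, the second test gives

$$
k\theta\le\|E\|\,\Big\|\sum_{v\ \rm spurious}v^{\otimes4}\Big\|\le\|E\|\sqrt{3k/2}.
$$

Hence $k=O(N\delta^3)$.

Every other kept vector has $\sum_j(y_j\cdot v)^4\ge1-2\theta$. At most $\Lambda/\theta$ indices have $(y_j\cdot v)^2>\theta$, and the Gram matrix of these $y_j$ has norm at most $1+\Lambda\delta^4/\theta\le1+\theta$. It follows that

$$
1-2\theta\le(1+\theta)\max_j(y_j\cdot v)^2+\Lambda\theta .
$$

So $\|v\mp y_j\|^2=O(\theta)$ for some $j$, and we say that $v$ *represents* $j$. By the second test, no index is represented twice.

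Let $\mathcal I$ be the set of good indices that are not represented. For $i\in\mathcal I$, the vector $v_i$ passes the first test and has $E(v_i,v_i,v_i,v_i)=O(\delta)$. It must therefore have failed the second test. Thus

$$
\frac{|\mathcal I|}4\le\sum_{v'\ \rm kept}\ \sum_{i\in\mathcal I}(v_i\cdot v')^4 .
$$

By (11), each spurious $v'$ contributes $O(1)$. Any other $v'$ represents an index outside $\mathcal I$, so $(v_i\cdot v')^2=O(\theta)$ for all $i\in\mathcal I$. By (11) again, it contributes $O(\theta)$. Hence $|\mathcal I|=O(N\theta)$.

All but $O(N\theta)$ indices are now represented, and there are $O(N\theta)$ extra vectors. Pad or shorten the list arbitrarily to length $n$. ∎

Apply the lemma to (9). For visible $i$, take $\hat y_i$ to be the normalized $i$-th column of $\hat B_1$. If $\mathsf Y$ and $\hat{\mathsf Y}$ have columns $y_i$ and $\hat y_i$, we then have $\hat{\mathsf Y}\approx\mathsf Y\Pi$ for a signed permutation $\Pi$ of the hidden units.

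### 4.3 Reading off the couplings

For $0\le k\le m+1$, let $\hat O_k$ be the matrix with columns $\hat G_{k+1}(\cdot,\hat y_i,\hat y_i,\hat y_i)/(\gamma\hat\chi^3)$. We claim that

$$
\hat O_k\approx PA^k\Pi.\tag{12}
$$

Because $\hat G_{k+1}$ has bounded flattenings, we may replace $\hat{\mathsf Y}$ by $\mathsf Y\Pi$. Because $[\mathsf Y,\mathsf Y,\mathsf Y]$ has bounded operator norm, we may then replace $\hat G_{k+1}$ by $\bar G_{k+1}$. Before normalization, a term $\{U_0,U_1,U_2,U_3\}$ of (6) contributes

$$
U_0\big((U_1^*\mathsf Y)\circ(U_2^*\mathsf Y)\circ(U_3^*\mathsf Y)\big)\Pi .
$$

As in Proposition 7, only the diagonal of the entrywise product matters. By property 1 of Lemma 6, only the term $j=1$ of (6) survives, and its diagonal is $\chi^3+O(N^{-c})$. This proves (12).

We now know the linear response of the visible units to every unit at several delays. The next lemma shows that these responses determine $A$ stably.

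**Lemma 9.** *Let $\mathcal O$ be the matrix obtained by stacking $P,PA,\dots,PA^m$. W.o.p., $\|\mathcal Ov\|\ge c\|v\|$ for all $v$.*

*Proof.* Put $d=\lfloor N/(m+\frac12)\rfloor\le N_v$, and let $\mathcal E_0$ be spanned by $d$ visible coordinates. For $k<m$, let $\mathcal E_{k+1}$ be the projection of $A^*\mathcal E_k$ onto $(\mathcal E_0+\dots+\mathcal E_k)^\perp$.

The spaces up to $\mathcal E_k$ are determined by the action of $A^*$ on $\mathcal E_0+\dots+\mathcal E_{k-1}$. Given that action, the projected map from $\mathcal E_k$ is a Gaussian matrix of size $(N-(k+1)d)\times d$, with independent entries of variance $\rho^2/N$. It has at least $3d/2$ rows if $k\le m-2$, and $d/2+O(1)$ rows if $k=m-1$. In both cases its singular values are bounded below w.o.p. So the spaces $\mathcal E_0,\dots,\mathcal E_m$ span $\mathbb R^N$, and each map $\mathcal E_k\to\mathcal E_{k+1}$ has a bounded right inverse.

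Every unit vector of $\mathcal E_{k+1}$ is therefore $A^*v'+v''$, with bounded $v'\in\mathcal E_k$ and bounded $v''\in\mathcal E_0+\dots+\mathcal E_k$. By induction, every unit vector of $\mathbb R^N$ is $\sum_{k\le m}A^{*k}v_k$ with bounded $v_k\in\mathcal E_0$. Thus $\mathcal O^*$ has a bounded right inverse. ∎

Stack $\hat O_0,\dots,\hat O_m$ to form $\hat{\mathcal O}$, and $\hat O_1,\dots,\hat O_{m+1}$ to form $\hat{\mathcal O}'$. The output of the algorithm is

$$
\hat W=\hat A/a,\qquad\hat A=\underset{\|X\|_{\rm op}\le3}{\rm argmin}\ \|\hat{\mathcal O}X-\hat{\mathcal O}'\|.
$$

By (12), $\hat{\mathcal O}\approx\mathcal O\Pi$ and $\hat{\mathcal O}'\approx\mathcal OA\Pi$. The matrix $\Pi^*A\Pi$ is feasible and has residual $\approx0$, so the residual of $\hat A$ is also $\approx0$. Both matrices have bounded operator norm, and hence

$$
\mathcal O\Pi(\hat A-\Pi^*A\Pi)\approx0 .
$$

Lemma 9 gives $\hat W\approx\Pi^*W\Pi$. This proves part (a) of the theorem.

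## 5 Learning from a single history

A long history can be cut into nearly independent trials if the network forgets its state quickly. We prove this by a gradient contraction argument of Bakry–Émery type.

**Lemma 10.** *Suppose $(1+g/2)^2(e^{4g^2}-1)<\kappa<1$. W.o.p., the laws of $x(k)$ from any two initial states differ by at most $N\kappa^{k/2}$ in total variation, for all $k\ge1$.*

For $g\le0.36$ we may take $\kappa=0.95$.

*Proof.* Let $\mathcal Pf(x)$ and $\mathcal Vf(x)$ be the mean and variance of $f$ after one step from $x$. Let $x^j$ be $x$ with unit $j$ flipped. Put $h=Wx$ and $\Delta_{ij}=-2W_{ij}x_j$. The likelihood ratio between a step from $x^j$ and a step from $x$ is

$$
\prod_i(1+\Theta_{ij}\phi_i),\qquad\Theta_{ij}=\frac{\sinh\Delta_{ij}}{\cosh(h_i+\Delta_{ij})}.
$$

Here $\phi_i$ is the new spin $i$, standardized under the step from $x$. Expanding $f$ in the orthonormal products of the $\phi_i$ gives

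$$
\mathcal Pf(x^j)-\mathcal Pf(x)=\sum_{S\ne\emptyset}\hat f(S)\prod_{i\in S}\Theta_{ij}.
$$

Let $d=\max_j\|\Theta e_j\|^2$. By (3), the matrix $(\prod_{i\in S}\Theta_{ij})_{|S|=l,\ j}$ has squared operator norm at most $\|\Theta\|_{\rm op}^2d^{l-1}/l!$. Summing over $l$,

$$
\sum_j\big(\mathcal Pf(x^j)-\mathcal Pf(x)\big)^2\le\|\Theta\|_{\rm op}^2\,\frac{e^d-1}d\,\mathcal Vf(x).\tag{13}
$$

W.o.p., the entries of $W$ are $o(1)$, its rows and columns have squared norm $g^2+o(1)$, and $\|W\|_{\rm op}\le2g+o(1)$. This gives $d\le4g^2+o(1)$. Since $|{\rm sech}'|\le1/2$,

$$
|\Theta_{ij}-\Delta_{ij}\,{\rm sech}\,h_i|\le(\tfrac12+o(1))\Delta_{ij}^2 .
$$

The row and column sums of the right side are $2g^2+o(1)$. Hence $\|\Theta\|_{\rm op}\le4g+2g^2+o(1)$, uniformly in $x$. For large $N$, the right side of (13) is therefore at most $4\kappa\,\mathcal Vf(x)$.

For independent spins, the Efron–Stein inequality bounds the variance of a function $F$ by the mean of $\frac14\sum_j(F(x^j)-F(x))^2$. Applied to $F=\mathcal Pf$, it gives

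$$
\max\mathcal V(\mathcal Pf)\le\kappa\max\mathcal Vf.
$$

For $0\le f\le1$, we conclude that $\mathcal V(\mathcal P^{k-1}f)\le\kappa^{k-1}/4$. By (13), one flip then changes $\mathcal P^kf$ by at most $\kappa^{k/2}$. Any two states are at most $N$ flips apart. ∎

Now take $t=\lceil\log^2N\rceil$. Cut the history into blocks of $t+m+3$ states, and retain the last $m+3$ states of each block. Conditional on $W$ and on all earlier blocks, a retained window is within $N\kappa^{t/2}$ in total variation of the window of a fresh trial. This is smaller than every power of $1/N$. We can therefore couple $N^{3+\epsilon/2}$ windows so that w.o.p. they all coincide with independent trials. Part (a), with $\epsilon/2$ in place of $\epsilon$, proves part (b). ∎

## 6 Discussion

Any fixed fraction of a dense random kinetic Ising network carries enough information to reconstruct the whole coupling matrix, and a polynomial-time algorithm can extract it. This remains true when the hidden units far outnumber the visible ones and are connected to one another. The information enters through $\gamma$, the mean third derivative of the activation function, which attaches a separate rank-one term to each unit in (6). The hidden-to-hidden connections then follow from the way these terms propagate over successive time steps.

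The result has limits. For a single history we have proved it only for $g\le0.36$. That restriction is used only in Lemma 10, so the same mixing bound at a larger $g$ would extend part (b) with no other change. We have also assumed Gaussian couplings of one known variance, a known number of hidden units, and no biases. The error is controlled as $N$ grows, and we do not claim that it vanishes at fixed $N$ with increasing data length.

The exponents $c$ and $C$ depend on $g$ and on the visible fraction, and we have not optimized them. The number of random starts in Lemma 8 is very large, and we have not tested the method numerically. It would be useful to find a cheaper way to start the refinement, and to know whether the resulting estimate lies close enough to the true couplings for the likelihood methods of [1–3] to improve it. It is also open whether efficient recovery is possible with much less than $N^3$ time steps of data.
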